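\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\I}{\mathcal I_*}
\newcommand{\iR}{\mathcal R_{\mathsf{inv},*}}
\newcommand{\iH}{\mathcal H^{\mathsf{red}}_{\mathsf{inv},*}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\ty}[1]{\mathsf{#1}}
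\newcommand{\tw}[1]{{}^2\mathsf{#1}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{Higher word properties for twisted Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansson and Hultman found relations connecting the involution words of any twisted involution in a Coxeter group, and Marberg did the same for primed involution words and reduced involution Hecke words. These theorems say that certain posets are connected. For all three kinds of words and every $d\geq 0$, we determine exactly which finite parabolic subgroups must contribute relations for these posets to be $d$-connected. The answer is governed by the domination number of a forest. The case $d=0$ gives the known word properties, and the case $d=1$ gives generators for the cycles in the associated word graphs.
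\end{abstract}

\section{Introduction}

In a Coxeter system $(W,S)$, any two reduced words for the same element are connected by braid relations, which come from the finite parabolic subgroups of rank two. This \emph{word property} of Matsumoto and Tits is the first in a sequence of statements. The second, also due to Tits, is that all cycles of braid relations are generated by commuting squares and by cycles coming from finite parabolic subgroups of rank three \cite[Thm.~2.17]{Ronan}. This article finds the whole sequence for three kinds of words attached to twisted involutions.

Fix an automorphism $*$ of $W$ with square one that preserves $S$. The \emph{twisted involutions} of the \emph{twisted Coxeter system} $(W,S,*)$ are the elements of $\I=\{z\in W: z^{-1}=z^*\}$. Given $z\in\I$, consider the words $(s_1,\dots,s_n)$ in $S$ with
\[ z=s_n^*\circ\cdots\circ s_1^*\circ s_1\circ\cdots\circ s_n, \]
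where $\circ$ is the Demazure product. The shortest ones form the set $\iR(z)$ of \emph{involution words}. Those that are reduced words in $W$ form the set $\iH(z)$ of \emph{reduced involution Hecke words}. Allowing primes on certain letters of involution words gives the set $\iR^+(z)$ of \emph{primed involution words}.

Braid relations usually fail to connect these sets. Let $\cK$ be the family of subsets $K=K^*\subseteq S$ such that $W_K=\langle K\rangle$ is finite, and write $w_K$ for the longest element of $W_K$. Each $K\in\cK$ contributes \emph{initial relations}, which exchange one prefix representing $w_K$ for another. Following work of Hu and Zhang \cite{HZ}, Hamaker, Marberg, and Pawlowski \cite{HMP}, and Marberg \cite{M17}, Hansson and Hultman \cite{HH} proved that $\iR(z)$ is connected by braid relations and the initial relations of types
\begin{equation}\label{list}
\tw{A}_3,\quad \ty{BC}_3,\quad \ty{D}_4,\quad \ty{H}_3,\quad \ty{I}_2(m),\quad \tw{I}_2(m).
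\end{equation}
Marberg \cite[Thms.~5.4 and 6.4]{M} showed that the same types suffice for $\iH(z)$, and that they suffice for $\iR^+(z)$ once $\ty{A}_1$ is added.

For each family $\cF\subseteq\cK$ and each kind of word, we define a finite poset whose minimal elements are the braid classes of words for $z$ and whose other elements record the initial relations contributed by $\cF$. We also attach a forest $\Gamma_K$ to each $K\in\cK$, and write $\gamma(K)$ for its domination number. Our main result, Theorem~\ref{main}, states that the posets are $d$-connected for all $z$ if and only if $\cF$ contains
\begin{itemize}
\item every $K$ with $\gamma(K)\le d+1$, for primed involution words;
\item every such $K$ with no factor of type $\ty A_1$, for reduced involution Hecke words;
\item every such $K$ with no factor marked degenerate in Table~\ref{table}, for involution words.
\end{itemize}
This holds in every twisted Coxeter system. The types with $\gamma(K)=1$ are $\ty A_1$ and the irreducible types in \eqref{list}, so the theorems just cited are the case $d=0$. We do not assume them in our proofs.

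The graph $\Gamma_K$ is the complement of a graph in \cite{HH}, and our treatment of ordinary and primed involution words is a topological version of the induction used there. Hecke words need a different method. The closest earlier work for $d>0$ that we know concerns the Chinese monoid \cite{HM}, and is discussed in Section~\ref{typeA}.

Section~\ref{prelim} collects background, and Section~\ref{posets} defines the posets and states the theorem. After some general lemmas in Section~\ref{general}, we prove it in Sections~\ref{primed} and \ref{hecke}. Sections~\ref{graphs} and \ref{typeA} give applications.

\section{Preliminaries}\label{prelim}

Write $\ell$ for the length function, $\le$ for the Bruhat order, and $\Des(w)$ for the right descent set of $w$. If $J\subseteq \Des(w)$ then $W_J$ is finite and $\ell(ww_J)=\ell(w)-\ell(w_J)$. Let $W^J$ and ${}^JW$ be the sets of shortest elements of the cosets $wW_J$ and $W_Jw$, and let ${}^EW_J={}^EW\cap W_J$.

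The Demazure product is the associative operation with $s\circ s=s$ for $s\in S$ and $v\circ w=vw$ when $\ell(vw)=\ell(v)+\ell(w)$. It is monotone for the Bruhat order in both arguments, and $\Des(w)\subseteq\Des(v\circ w)$. The formula $x\bullet w=(w^{-1})^*\circ x\circ w$ is a right action of $(W,\circ)$ on $\I=1\bullet W$. For $s\in S$ one has
\[
x\bullet s=\begin{cases} x&\text{if }s\in\Des(x),\\ xs&\text{if $s\notin\Des(x)$ and $xs=s^*x$},\\ s^*xs&\text{otherwise.}\end{cases}
\]
Let $\rho(x)$ be the length of the involution words for $x$. Then $\rho(x\bullet s)=\rho(x)+1$ in the last two cases \cite[\S3]{Hultman}. Thus $\rho(x\bullet w)\le\rho(x)+\ell(w)$, and we call the pair $(x,w)$ \emph{tight} if equality holds. For $z\in\I$, the map $\theta_z(w)=(zwz^{-1})^*$ is an automorphism of $W$ with square one.

Suppose $(x,v)$ is tight and $(s_1,\dots,s_n)$ is a reduced word for $v$. An index $i$ is a \emph{commutation} if $s_i$ acts on $x\bullet s_1\cdots s_{i-1}$ by the middle case above. A primed involution word is an involution word with primes on some of its commutations, taking $x=1$. We need the following fact \cite[Lem.~5.1]{M}. In a subword of an involution word to which a braid relation applies, only the first and last positions can be commutations, both can be only if the subword has length two, and the braid relation exchanges the status of these two positions. A \emph{primed braid relation} is a braid relation that moves primes in the same way. Since a braid relation reverses the sequence of reflections attached to its positions, the set
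\[ \Com(x,v)=\{s_n\cdots s_{i+1}s_is_{i+1}\cdots s_n : i\text{ is a commutation}\} \]
does not depend on the reduced word. Moreover, the classes of $\iR^+(z)$ under primed braid relations correspond to the pairs $(w,A)$ with $(1,w)$ tight, $1\bullet w=z$, and $A\subseteq\Com(1,w)$. If $(x,uv)$ is tight and $\ell(uv)=\ell(u)+\ell(v)$, then
\begin{equation}\label{com}
\Com(x,uv)=v^{-1}\Com(x,u)v\ \sqcup\ \Com(x\bullet u,v).
\end{equation}

We view posets and small categories as spaces through their nerves, so that natural transformations give homotopies \cite[\S1]{Quillen}. For $d\ge -1$, a space is \emph{$d$-connected} if it is nonempty and $\pi_i$ is trivial for $0\le i\le d$. Every space is $(-2)$-connected. We use the following standard facts; see \cite[\S4.G]{Hatcher}, \cite[\S2]{ERW}, and \cite{Bjorner}.
\begin{enumerate}
\item[(T1)] A map of diagrams of spaces that is objectwise a weak equivalence, or objectwise $k$-connected, induces a map of the same kind on homotopy colimits. The same holds for levelwise maps of bisimplicial sets. In particular, a homotopy colimit of $d$-connected spaces is $d$-connected if and only if its indexing category is.
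\item[(T2)] Let $X$ be a finite union of subcomplexes $X_i$. Put $X_J=\bigcap_{i\in J}X_i$ and let $\Delta^J$ be the simplex on $J$. The \emph{blow-up} $\bigcup_{J\ne\varnothing}X_J\times\Delta^J$ is the homotopy colimit of the $X_J$ and is homotopy equivalent to $X$. Hence if all nonempty $X_J$ are $d$-connected for some $d\ge0$, then $X$ and the nerve of the cover have the same components, and one is $d$-connected if and only if the other is.
\end{enumerate}

\section{Posets of initial relations}\label{posets}

From now on, fix a family $\cF\subseteq\cK$ with $\varnothing\in\cF$ and an integer $d\ge 0$.

\begin{definition}
For $z\in\I$, let $\cP^\sH_\cF(z)$ be the set of pairs $(K,v)$ with $K\in\cF$, $v\in{}^KW$, and $w_K\bullet v=z$. Order this set by the relations
\[ (L,uv)\le (K,v)\qquad\text{for } L\subseteq K \text{ and } u\in{}^LW_K\text{ with } w_L\bullet u=w_K. \]
Let $\cP_\cF(z)$ be the subposet on which $(w_K,v)$ is tight. Let $\cP^+_\cF(z)$ be the set of triples $(K,v,A)$ with $(K,v)\in\cP_\cF(z)$ and $A\subseteq\Com(w_K,v)$, where $(L,v',A')\le(K,v,A)$ if $(L,v')\le(K,v)$ and $A=A'\cap\Com(w_K,v)$.
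\end{definition}

These posets are finite since $w_Kv\le z$. If $z=w_K$ with $K\in\cF$, then each has a greatest element, in which $v=1$. The minimal elements are those with $K=\varnothing$, and they are the (primed) braid classes in $\iH(z)$, $\iR(z)$, and $\iR^+(z)$, respectively.

An \emph{initial relation} for $K$ acts on a word for $z$ that consists of a word of the same kind for $w_K$, followed by a possibly primed reduced word for some $v\in{}^KW$. It replaces the prefix by any other word of that kind for $w_K$. These are the initial, primed initial, and initial Hecke relations of \cite{M}. Two braid classes contain words related in this way exactly when they have a common upper bound with first coordinate $K$. So each poset is connected if and only if the corresponding words are connected by (primed) braid relations and the initial relations for members of $\cF$.

\begin{definition}
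Let $\Gamma(z)$ be the graph on $\Des(z)$ in which distinct vertices $s,t$ are adjacent if $\theta_z(s)=t$, or if $\theta_z$ fixes both and $st\ne ts$. For $K\in\cK$ let $\Gamma_K=\Gamma(w_K)$.
\end{definition}

This graph is a forest, since Coxeter graphs of finite groups are forests. A set of vertices \emph{dominates} a graph $G$ if every other vertex has a neighbor in it. Let $\gamma(G)$ be the least size of such a set, and put $\gamma(K)=\gamma(\Gamma_K)$.

A \emph{factor} of $K$ is the union of a $*$-orbit of components of its Coxeter graph. The graph $\Gamma_K$ is the disjoint union of the graphs of the factors, so $\gamma$ is additive. Table~\ref{table} lists the possible factors and defines which are \emph{degenerate}. A superscript $2$ means that $*$ acts nontrivially, $\Pi_n$ is the path with $n$ vertices, and $k\Pi_2$ consists of $k$ disjoint edges. The second column follows from the fact that conjugation by the longest element is nontrivial exactly in types $\ty A_n$ for $n\ge2$, $\ty D_n$ for odd $n$, $\ty E_6$, and $\ty I_2(m)$ for odd $m$. The third is checked in the proof of Lemma~\ref{ind}.

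\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
Type of $K$ & $\Gamma_K$ & $\gamma(K)$ & Degenerate\\ \hline
$\ty A_{2k}$ & $k\Pi_2$ & $k$ & never\\
$\ty A_{2k+1}$ & $k\Pi_2\sqcup\Pi_1$ & $k+1$ & always\\
$\tw A_n$, $\ty{BC}_n$, $\ty H_n$, $\ty F_n$ & $\Pi_n$ & $\lceil n/3\rceil$ & if $n\equiv1\bmod 3$\\
$\ty D_n$ ($n$ even), $\tw D_n$ ($n$ odd) & Coxeter graph & $\lceil (n-1)/3\rceil$ & if $n\equiv2\bmod3$\\
$\ty D_n$ ($n$ odd), $\tw D_n$ ($n$ even) & $\Pi_2\sqcup\Pi_{n-2}$ & $\lceil (n+1)/3\rceil$ & if $n\equiv0\bmod3$\\
$\ty E_6$ & $3\Pi_2$ & $3$ & never\\
$\tw E_6$, $\ty E_7$, $\ty E_8$ & Coxeter graph & $3$ & always\\
$\tw F_4$ & $2\Pi_2$ & $2$ & never\\
$\ty I_2(m)$, $\tw I_2(m)$ for $m\ge3$ & $\Pi_2$ & $1$ & never\\
${}^2(\ty X_n\times\ty X_n)$ & $n\Pi_2$ & $n$ & never
\end{tabular}
\caption{The irreducible finite twisted Coxeter systems. In the last row $*$ exchanges two irreducible components of rank $n$; the case $n=1$ is $\tw I_2(2)$.}\label{table}
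\end{table}

Let $\cK^+_d=\{K\in\cK:\gamma(K)\le d+1\}$. Let $\cK^\sH_d$ consist of the members of $\cK_d^+$ with no factor of type $\ty A_1$, and let $\cK_d$ consist of those with no degenerate factor.

\begin{theorem}\label{main}
The following hold in every twisted Coxeter system $(W,S,*)$.
\begin{enumerate}
\item[(a)] $\cP_\cF(z)$ is $d$-connected for all $z\in\I$ if and only if $\cF\supseteq\cK_d$.
\item[(b)] $\cP^+_\cF(z)$ is $d$-connected for all $z\in\I$ if and only if $\cF\supseteq\cK^+_d$.
\item[(c)] $\cP^\sH_\cF(z)$ is $d$-connected for all $z\in\I$ if and only if $\cF\supseteq\cK^\sH_d$.
\end{enumerate}
\end{theorem}

In particular, all three posets are contractible when $\cF=\cK$. The table also shows that the subsets $K$ of size at most $4(d+1)$ always suffice for $d$-connectivity. A product of $d+1$ copies of $\ty D_4$ shows that this bound is optimal in all three cases.

\section{Some general properties}\label{general}

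Fix $z\in\I$ and a subset $J\subseteq\Des(z)$. The \emph{core} $J^\circ$ is obtained from $J\cap\theta_z(J)$ by deleting every element that is fixed by $\theta_z$ and commutes with all of $J\cap\theta_z(J)$. The operation $J\mapsto J^\circ$ is idempotent and preserves inclusions, and $J^\circ=\varnothing$ if and only if $J$ is independent in $\Gamma(z)$.

Let $y_J$ be the shortest element of the double coset $W_{J^*}zW_J$. This double coset is stable under $w\mapsto(w^{-1})^*$, so $y_J\in\I$. Its longest element is $z$, so its twisted involutions form the set $O_J=\{x\in\I: x\bullet w_J=z\}$. Put
\[ E_J=w_JJ^\circ w_J\subseteq J\qquad\text{and}\qquad Z_J=y_J\bullet W_{E_J}. \]
The next lemma refines a known description of $O_J$; compare \cite{Lusztig}.

\begin{lemma}\label{orbit}
Write $y=y_J$ and $E=E_J$.
\begin{enumerate}
\item[(a)] The map $(x,b)\mapsto x\bullet b$ is a bijection $Z_J\times{}^EW_J\to O_J$, and all these pairs are tight.
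\item[(b)] The number $\rho(z)-\rho(y)-\ell(w_J)$ depends only on $z$ and $J^\circ$.
\item[(c)] If $s\in J^\circ$ then $x\bullet(w_Js)=z$ for all $x\in O_J$. If $s\in J\setminus J^\circ$ then $x\bullet(w_Js)\ne z$ for all $x\in Z_J$.
\item[(d)] A pair $(x,w_J)$ with $x\in O_J$ is tight if and only if $J^\circ=\varnothing$ and $x=y$. In this case $\Com(y,w_J)=\{s\in J:\theta_z(s)=s\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=J\cap\theta_y(J)$ and let $\tau$ be the restriction of $\theta_y$ to $W_M$. By the standard theory of double cosets \cite[\S2.1]{GP}, we have $W_J\cap\theta_y(W_J)=W_M$, and every element of $W_{J^*}yW_J$ is uniquely a product $aygb$ with $a\in W_{J^*}\cap W^{M^*}$, $g\in W_M$, and $b\in{}^MW_J$. Lengths add in this product. The map $w\mapsto (w^{-1})^*$ sends it to $(b^{-1})^*y\tau(g)^{-1}(a^{-1})^*$. Thus the elements of $O_J$ are uniquely of the form
\[ (b^{-1})^*ygb=(yg)\bullet b\qquad\text{with } g\in\mathcal I_\tau(W_M)\text{ and }b\in{}^MW_J, \]
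where $\mathcal I_\tau$ denotes the twisted involutions for $\tau$. Each letter of $b$ adds two to the length, so $(yg,b)$ is tight and has no commutations. The map $g\mapsto yg$ on $\mathcal I_\tau(W_M)$ commutes with the actions of $(W_M,\circ)$, and so shifts $\rho$ by $\rho(y)$.

We have $z=(yw_M)\bullet b_0$ for $b_0=w_Mw_J$, whence
\[ \theta_z(b_0^{-1}wb_0)=b_0^{-1}\theta_y(w_Mww_M)b_0\qquad\text{for }w\in W. \]
It follows that $J\cap\theta_z(J)=b_0^{-1}Mb_0$, and that $\theta_z$ on this set corresponds to $s\mapsto\tau(w_Msw_M)$ on $M$. Therefore $E=M\setminus N$, where $N$ is the set of $\tau$-fixed elements of $M$ that are central in $W_M$. Now $\mathcal I_\tau(W_M)=\mathcal I_\tau(W_E)\times W_N$ and ${}^EW_J=W_N\cdot{}^MW_J$, which gives (a). The number in (b) is the length of an involution word for $w_E$ in $(W_E,E,\tau)$ minus $\ell(w_E)$. This twisted system is determined up to isomorphism by $J^\circ$ and $\theta_z$, which gives (b).

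For (c), write $w_Js=tw_J$, so that $t\in E$ if and only if $s\in J^\circ$. Note that $z=(yw_E)\bullet(w_Ew_J)$. If $t\notin E$ then $tw_J=w_Eb$ for some $b\in{}^EW_J$ other than $w_Ew_J$. For $x\in Z_J$ we then have $x\bullet (tw_J)=(yw_E)\bullet b\ne z$ by (a).

If $t\in E$, let $u=tw_E$. The reduced words for $u$ contain every element of $E\setminus\{t\}$, and they contain $t$ unless $t$ is central in $W_E$. As $t\notin N$, they contain $\tau(t)$. Hence $\tau(u^{-1})\circ u\ge t\circ u=w_E$, so $y\bullet u=yw_E$ and $y\bullet(tw_J)=z$. For $x\in O_J$, monotonicity gives $z=y\bullet (tw_J)\le x\bullet (tw_J)\le x\bullet w_J=z$.

The first claim in (d) follows from (a) and (c). When $J^\circ=\varnothing$, the factorization $w_J=w_Nb_0$ shows that $\Com(y,w_J)$ has $|N|$ elements. It contains each of the $|N|$ elements $s\in J$ fixed by $\theta_z$, as one sees from a reduced word for $w_J$ ending in $s$.
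\end{proof}

The following fact is essentially contained in \cite[\S3.2]{HH}.

\begin{lemma}\label{loose}
If $z\notin\{w_K:K\in\cK\}$ then $\theta_z(s)\notin\Des(z)$ for some $s\in\Des(z)$.
\end{lemma}

\begin{proof}
Otherwise take $J=\Des(z)$ in the preceding proof. Then $M=J$ and $z=yw_J=w_{J^*}y$ with lengths adding, so $\Des(y)\subseteq J$. As $y\in W^J$, this forces $y=1$ and $J=J^*$.
\end{proof}

\begin{lemma}\label{samecore}
Suppose $J\subseteq J'\subseteq\Des(z)$ have the same core, and let $g=w_{J'}w_J$. Then $g^{-1}E_{J'}g=E_J$, and $x\mapsto x\bullet g$ is a bijection $Z_{J'}\to Z_J$ that increases $\rho$ by $\ell(g)$.
\end{lemma}

\begin{proof}
The first claim is immediate. Since $g\in W^J$, it is the shortest element of $gW_{E_J}=W_{E_{J'}}g$. By Lemma~\ref{orbit}(a) for $J'$, our map is injective and increases $\rho$ by $\ell(g)$. Its image is $(y_{J'}\bullet g)\bullet W_{E_J}$. Finally, $y_{J'}\bullet g$ lies in $O_J$ and satisfies $\rho(y_{J'}\bullet g)=\rho(y_J)$ by Lemma~\ref{orbit}(b), so it equals $y_J$.
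\end{proof}

Form $\Gamma^+(z)$ from $\Gamma(z)$ by doubling each vertex $s$ fixed by $\theta_z$: the new vertex $s'$ is adjacent to $s$, and to $t$ and $t'$ for each neighbor $t$ of $s$. Doubling does not change the domination number. Write $\Ind(G)$ for the simplicial complex of independent sets of a graph $G$. Parts (a) and (b) below are instances of known results on chordal graphs and forests \cite{EH,Engstrom,MT}, whose short proof we recall.

\begin{lemma}\label{ind}
Let $z\in\I$ and $K\in\cK$.
\begin{enumerate}
\item[(a)] If $G$ is an induced subgraph of $\Gamma^+(z)$, then $\Ind(G)$ is $(\gamma(G)-2)$-connected.
\item[(b)] $\Ind(\Gamma_K)$ is contractible if $K$ has a degenerate factor, and otherwise is homotopy equivalent to a sphere of dimension $\gamma(K)-1$.
\item[(c)] $\Ind(\Gamma^+(w_K))$ has nonzero reduced homology in degree $\gamma(K)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
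Write $N[u]$ for the set consisting of a vertex $u$ and its neighbors. In a path these sets have size at most three, and in the graph $\ty D_n$ only one has size four. In $\ty E_n$ the three leaves give disjoint sets $N[u]$. So the values in Table~\ref{table} are lower bounds for $\gamma$. They are attained by independent dominating sets. This is clear for paths, and in $\ty D_n$ and $\ty E_n$ one takes the branch vertex $u$ and dominates the paths left after deleting $N[u]$.

Since $\Gamma(z)$ is a forest, any nonempty $G$ as in (a) has a vertex $f$ whose neighbors form a clique. Then $\Ind(G)$ is obtained from the contractible star of $f$ by attaching a cone over $\Ind(G\setminus N[u])$ for each neighbor $u$ of $f$. Therefore
\begin{equation}\label{wedge}
\Ind(G)\simeq\bigvee_{u\in N[f]\setminus\{f\}}\Sigma\Ind(G\setminus N[u]).
\end{equation}
As $\gamma(G\setminus N[u])\ge\gamma(G)-1$, part (a) follows by induction.

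The complexes $\Ind(\Pi_0)$, $\Ind(\Pi_1)$, $\Ind(\Pi_2)$ are a $(-1)$-sphere, a point, and a $0$-sphere. From \eqref{wedge} we get $\Ind(\Pi_n)\simeq\Sigma\Ind(\Pi_{n-3})$ and $\Ind(\ty D_n)\simeq\Sigma\Ind(\Pi_{n-4})$. In $\ty E_n$, take $f$ at the end of an arm of length two. Then $G\setminus N[u]$ has an isolated vertex, so $\Ind(\ty E_n)$ is contractible. Since $\Ind$ takes disjoint unions to joins, (b) follows.

For (c), let $D$ be an independent dominating set of $\Gamma_K$ of size $\gamma(K)$. Pair each $s\in D$ with $s'$ if this vertex exists and with $\theta_{w_K}(s)$ otherwise. These pairs span the boundary of a cross-polytope. Its fundamental cycle is not a boundary, since it involves the maximal face $D$.
\end{proof}

\section{Relations for primed words}\label{primed}

Parts (a) and (b) of Theorem~\ref{main} follow by sorting words according to their last letters.

\begin{proposition}\label{nerve}
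Suppose $z\notin\{w_K:K\in\cF\}$. Then $\cP_\cF^+(z)$ is covered by lower sets indexed by the vertices of $\Gamma^+(z)$, with nerve $\Ind(\Gamma^+(z))$. Each nonempty intersection of these sets is isomorphic to $\cP^+_\cF(y)$ for some $y$ with $\rho(y)<\rho(z)$. The same holds for $\cP_\cF$ and $\Gamma(z)$.
\end{proposition}

\begin{proof}
Let $X_s$ consist of the triples $(K,v,A)$ with $s\in\Des(v)\setminus A$, and let $X_{s'}$ consist of those with $s\in\Des(v)\cap A$. The latter set can be nonempty only if $\theta_z(s)=s$. These are lower sets by \eqref{com}. They cover the poset because $v\ne1$ for all its elements.

Clearly $X_s\cap X_{s'}=\varnothing$. Any intersection not involving such a pair is specified by a nonempty set $J\subseteq\Des(z)$ and a set $B\subseteq J$ of $\theta_z$-fixed elements. It consists of the triples $(K,v_1w_J,A)$ with $v_1\in W^J$ and $A\cap J=B$. For such a triple, $(w_K\bullet v_1,w_J)$ is tight. By Lemma~\ref{orbit}(d), the intersection is therefore empty unless $J$ is independent in $\Gamma(z)$. If $J$ is independent, then the same lemma and \eqref{com} show that
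\[ (K,v_1,A_1)\mapsto(K,\ v_1w_J,\ w_JA_1w_J\sqcup B) \]
is an isomorphism from the nonempty poset $\cP^+_\cF(y_J)$ onto the intersection. For $\cP_\cF$, omit the third coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (b)]
The posets for $z=w_K$ with $K\in\cF$ are contractible. By Proposition~\ref{nerve}, (T2), and induction on $\rho$, all the posets $\cP^+_\cF(z)$ are $d$-connected if and only if $\Ind(\Gamma^+(z))$ is $d$-connected for every other $z$. The same holds without the superscripts. If $z\notin\{w_K:K\in\cK\}$, then both graphs have an isolated vertex by Lemma~\ref{loose}, so both complexes are cones. If $z=w_K$, then by Lemma~\ref{ind} the complex $\Ind(\Gamma^+(z))$ is $d$-connected exactly when $K\notin\cK_d^+$, and $\Ind(\Gamma(z))$ is $d$-connected exactly when $K\notin\cK_d$.
\end{proof}

\section{Relations for Hecke words}\label{hecke}

Deleting the last letter of a Hecke word need not change $z$, and appending a letter need not give a reduced word. We handle the first problem by filtering by length, and the second by working with the action of $(W,\circ)$.

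For $n\in\mathbb N\cup\{\infty\}$ let
\[ \cQ_n(z)=\{(K,v)\in\cP^\sH_\cF(z):\rho(w_K)+\ell(v)\le n\}. \]
These posets increase from $\cQ_{\rho(z)}(z)=\cP_\cF(z)$ to $\cQ_\infty(z)=\cP_\cF^\sH(z)$.

Given $(K,v)$ and $w\in W$, write $v\circ w=pv'$ with $p\in W_K$ and $v'\in{}^KW$, and set $(K,v)\bullet w=(K,v')$. This is a right action of $(W,\circ)$, since $w_Kv'=(w_Kv)\circ w$. It maps $\cQ_m(x)$ into $\cQ_{m+\ell(w)}(x\bullet w)$. It also preserves the order. Indeed, if $(L,uv)\le(K,v)$ and $(L,u)\bullet p=(L,u')$, then $(L,uv)\bullet w=(L,u'v')$ and $w_L\bullet u'=w_K\bullet p=w_K$.

\begin{definition}
For $n\ge\rho(z)$, let $\cC_n(z)$ be the following category. Its objects are the triples $(x,m,w)\in\I\times\mathbb N\times W$ with $x\bullet w=z$ and $\rho(x)\le m\le n-\ell(w)$. A morphism $(x,m,w)\to(x',m',w')$ is an element $g\in W$ with
\[ x\bullet g=x',\qquad m+\ell(g)\le m',\qquad w=g\circ w', \]
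and composition is given by $\circ$. When $n=\infty$ we instead take $m=\infty$ in every object. A \emph{sieve} is a full subcategory containing the source of every morphism whose target it contains.
\end{definition}

Taking nerves commutes with unions and intersections of sieves.

\begin{lemma}\label{transfer}
Let $\cL\subseteq\cC_n(z)$ be a sieve containing $(w_K,n-\ell(v),v)$ for all $(K,v)\in\cQ_n(z)$. Suppose $\cQ_m(x)$ is $d$-connected for all $(x,m,w)\in\cL$. Then $\cQ_n(z)$ is $d$-connected if and only if $\cL$ is.
\end{lemma}

\begin{proof}
Let $X$ be the homotopy colimit over $\cL$ of $(x,m,w)\mapsto\cQ_m(x)$. By (T1) it suffices to show that the map $X\to\cQ_n(z)$ induced by $c\mapsto c\bullet w$ is a weak equivalence. View $X$ as a bisimplicial set. The fiber over a weakly increasing chain $\kappa$ in $\cQ_n(z)$ is the nerve of a category $\cL_\kappa$. Its objects are the triples $(\sigma,m,w)$, where $(x,m,w)\in\cL$ and $\sigma$ is a chain in $\cQ_m(x)$ with $\sigma\bullet w=\kappa$. Its morphisms are the morphisms $g$ of $\cL$ with $\sigma\bullet g=\sigma'$. By (T1) again, it suffices to contract $\cL_\kappa$.

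A chain with top element $(K,v)$ is uniquely of the form $\zeta\bullet v$ for a chain $\zeta$ with top element $(K,1)$. Write $\kappa=\kappa_0\bullet v$ in this way. For an object of $\cL_\kappa$, likewise write $\sigma=\zeta\bullet u$ with $u\in{}^KW$. Then $u\circ w=pv$ for some $p\in W_K$, and $\zeta\bullet p=\kappa_0$. We obtain morphisms
\begin{equation}\label{zigzag}
(\sigma,m,w)\xleftarrow{\ u\ }(\zeta,\,m-\ell(u),\,pv)\xrightarrow{\ p\ }(\kappa_0,\,n-\ell(v),\,v).
\end{equation}
The required inequalities follow from $\ell(p)+\ell(v)\le\ell(u)+\ell(w)$. The middle object lies in $\cL_\kappa$ because $\cL$ is a sieve, and the right one lies there by hypothesis.

Given a morphism $g:(\sigma,m,w)\to(\sigma',m',w')$, we have $u\circ g=hu'$ for a unique $h\in W_K$. Then $\zeta\bullet h=\zeta'$ and $p=h\circ p'$, while $m-\ell(u)+\ell(h)\le m'-\ell(u')$. So $g\mapsto h$ makes the middle term of \eqref{zigzag} a functor, and both arrows are natural. The identity of $\cL_\kappa$ is therefore homotopic to a constant.
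\end{proof}

For $J\subseteq\Des(z)$, let $\cE_J\subseteq\cC_n(z)$ be the sieve of objects with $J\subseteq\Des(w)$. Let $\cZ_J$ be the subcategory consisting of the objects $(x,m,w_J)$ with $x\in Z_J$ and the morphisms between them that lie in $W_{E_J}$.

\begin{lemma}\label{retract}
The inclusion $\cZ_J\subseteq\cE_J$ is a homotopy equivalence. So is $\cE_{J'}\subseteq\cE_J$ whenever $J\subseteq J'$ have the same core. In particular, $\cE_J$ is contractible if $J^\circ=\varnothing$.
\end{lemma}

\begin{proof}
Write an object of $\cE_J$ as $(x,m,aw_J)$ with $a\in W^J$. By Lemma~\ref{orbit}(a), we have $x\bullet a=x_0\bullet b$ for unique $x_0\in Z_J$ and $b\in{}^{E_J}W_J$, and $(x_0,b)$ is tight. This gives morphisms
\begin{equation}\label{zigzag2}
(x,m,aw_J)\xrightarrow{\ a\ }(x\bullet a,\,m+\ell(a),\,w_J)\xleftarrow{\ b\ }(x_0,\,m+\ell(a)-\ell(b),\,w_J).
\end{equation}
For a morphism $g:(x,m,aw_J)\to(x',m',a'w_J)$, we have $g\circ a'=ah$ for a unique $h\in W_J$. By the uniqueness in Lemma~\ref{orbit}(a), we then have $b\circ h=kb'$ for a unique $k\in W_{E_J}$, and $x_0\bullet k=x_0'$. Here $\ell(a)+\ell(h)\le\ell(g)+\ell(a')$ and $\ell(k)+\ell(b')\le\ell(b)+\ell(h)$. So $g\mapsto h$ and $g\mapsto k$ make the middle and right terms of \eqref{zigzag2} into functors, and both arrows are natural. The right term is a retraction onto $\cZ_J$, which proves the first claim.

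Now let $a=w_{J'}w_J$. The composite $\cZ_{J'}\subseteq\cE_{J'}\subseteq\cE_J\to\cZ_J$ sends $(x,m,w_{J'})$ to $(x\bullet a,m+\ell(a),w_J)$ and a morphism $g$ to $a^{-1}ga$. It is an isomorphism of categories by Lemma~\ref{samecore}, which proves the second claim. Finally, $\cE_\varnothing=\cC_n(z)$ has the terminal object $(z,n,1)$.
\end{proof}

\begin{lemma}\label{conn}
Let $z\ne1$, and let $\cL=\bigcup_{s\in\Des(z)}\cE_{\{s\}}$ be the sieve of objects with $w\ne1$. If $z=w_K$ for some $K\in\cK$ with no factor of type $\ty A_1$, then $\cL$ is $(\gamma(K)-2)$-connected. Otherwise $\cL$ is contractible.
\end{lemma}

\begin{proof}
Replace $\cL$ by its blow-up $\bigcup_J\cE_J\times\Delta^J$. List the cores in an order refining inclusion, and add the pieces $\cE_J\times\Delta^J$ one core at a time. By Lemma~\ref{retract}, the pieces with empty core form a space homotopy equivalent to $\Ind(\Gamma(z))$.

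Let $C$ be a nonempty core. Form $G_C$ from $\Gamma(z)$ by deleting $C$ and all $\theta_z$-fixed vertices that fail to commute with some element of $C$. The sets with core $C$ are exactly the sets $C\sqcup B$ with $B\in\Ind(G_C)$. The union $Y$ of the corresponding pieces lies over the join $\Delta^C*\Ind(G_C)$. Over the interior of a face $C_0\sqcup B$ with $C_0\subseteq C$, its fiber is $\cE_{C\sqcup B}$. Its intersection $Y'$ with the earlier pieces is the part over the faces with $C_0\ne C$. By Lemma~\ref{retract} and (T1), the inclusion
\begin{equation}\label{pair}
(Y,Y')\ \subseteq\ \cE_C\times\bigl(\Delta^C*\Ind(G_C),\ \partial\Delta^C*\Ind(G_C)\bigr)
\end{equation}
is a homotopy equivalence on both members of the pair.

If $z\notin\{w_K:K\in\cK\}$, take $s$ as in Lemma~\ref{loose}. If $z=w_K$ and $K$ has a factor of type $\ty A_1$, let $s$ be its element. In both cases $s$ is an isolated vertex of $\Gamma(z)$ and of every $G_C$. So the first stage is contractible and each inclusion $Y'\subseteq Y$ is a homotopy equivalence, whence $\cL$ is contractible.

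In the remaining case, Lemma~\ref{ind}(a) shows that the first stage is $(\gamma(K)-2)$-connected and that the pair \eqref{pair} is $(|C|+\gamma(G_C)-2)$-connected. It is therefore enough to check that $\gamma(K)\le|C|+\gamma(G_C)$, and for this it suffices to dominate the deleted vertices using $|C|$ vertices of $\Gamma_K$. Take each fixed element of $C$. For each two-element orbit $\{t,\theta_z(t)\}\subseteq C$, take $t$ together with the fixed vertices that do not commute with $t$. There is at most one such fixed vertex, since two would create a $4$-cycle in the Coxeter graph of $K$.
\end{proof}

We can now prove a stronger form of one direction of Theorem~\ref{main}(c).

\begin{theorem}\label{filtered}
If $\cF\supseteq\cK_d^\sH$, then $\cQ_n(z)$ is $d$-connected for all $z\in\I$ and $\rho(z)\le n\le\infty$.
\end{theorem}

\begin{proof}
Since $\cQ_\infty(z)$ is finite, we may assume $n<\infty$ and induct on $n$. If $z=w_K$ with $K\in\cF$, then $\cQ_n(z)$ has a greatest element. Otherwise $v\ne1$ for all $(K,v)\in\cQ_n(z)$. The sieve in Lemma~\ref{conn} is then $d$-connected by our assumption on $\cF$. Its objects have $m<n$, so Lemma~\ref{transfer} applies.
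\end{proof}

For the converse, fix $K\in\cK\setminus\cF$, and set $z=w_K$ and $\theta=\theta_z$. Call $D\subseteq K$ \emph{admissible} if its elements commute and $D^\circ=\varnothing$. For such a set, define the simplicial complex
\[ \Theta_D=\{J\subseteq K: J^\circ\cap D=\varnothing\}. \]

\begin{lemma}\label{detect}
If $\cP_\cF^\sH(x)$ is $d$-connected for all $x\in\I$ and $D$ is admissible, then $\Theta_D$ is $d$-connected.
\end{lemma}

\begin{proof}
We work in $\cC_\infty(z)$ and write its objects as $(x,w)$. Given an object, let $a$ be the shortest element of $wW_D$. Then $x\bullet a\in O_D$. By Lemma~\ref{orbit}(a), the map $B\mapsto y_D\bullet w_B$ is a bijection from the subsets of $D$ to $O_D$. So there is a set $R=R(x,w)\subseteq D$ such that, for $B\subseteq D$,
\begin{equation}\label{R}
x\bullet (aw_B)=z\quad\text{if and only if}\quad B\supseteq R.
\end{equation}

For $s\in D$, let $\cU_s=\cV_s$ consist of the objects with $s\in R$. Equivalently, $w=w'\circ s$ for some $w'$ with $x\bullet w'\ne z$. For $t\in K\setminus D$, let $\cU_t=\cE_{\{t\}}$. Let $\cV_t\supseteq\cU_t$ consist of the objects for which $w=w'\circ u$ with $u\in W_D$, $t\in\Des(w')$, and $x\bullet w'=z$. All of these are sieves.

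The sieve $\cL=\bigcup_{s\in K}\cV_s$ contains every object with $x\ne z$. This is clear if $R\ne\varnothing$. If $R=\varnothing$ then $x\bullet a=z$, so $a$ has a descent $t\notin D$ and the object lies in $\cV_t$. Since $K\notin\cF$, Lemma~\ref{transfer} shows that $\cL$ is $d$-connected.

We claim that $\bigcap_{s\in J}\cV_s$ is empty if $J\notin\Theta_D$. Suppose it contains $(x,w)$, and choose $s\in J^\circ\cap D$, so that $s\in R$. If $\theta(s)\ne s$, put $F=\{s,\theta(s)\}$. Otherwise put $F=\{s,t,\theta(t)\}$ for some $t\in J\cap\theta(J)$ not commuting with $s$. In both cases $F\subseteq J$, $s\in F^\circ$, and $F\cap D=\{s\}$. Each $r\in F\setminus\{s\}$ is a descent of $aw_{B_r}$ for some $R\subseteq B_r\subseteq D$, and this property depends only on the elements of $B_r$ that do not commute with $r$. If $F\setminus\{s\}$ has two elements, then their only common neighbor in the Coxeter graph of $K$ is $s$, which lies in both sets $B_r$. Hence there is a single set $R\subseteq B\subseteq D$ with $F\subseteq\Des(aw_B)$. As $x\bullet (aw_B)=z$, Lemma~\ref{orbit}(c) for $F$ gives $x\bullet(aw_Bs)=z$. This contradicts \eqref{R}.

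Next, $\bigcap_{s\in J}\cU_s$ is contractible if $\varnothing\ne J\in\Theta_D$. It is the full subcategory of $\cE_J$ on the objects $(x,a'w_J)$, with $a'\in W^J$, such that $(x\bullet a')\bullet(w_Js)\ne z$ for all $s\in J\cap D$. It contains $\cZ_J$ by Lemma~\ref{orbit}(c), so the homotopies \eqref{zigzag2} deform it onto $\cZ_J$. Since $n=\infty$, the element $w_{E_J}$ is a natural transformation from the identity of $\cZ_J$ to a constant functor.

By the first claim, the blow-up of $\{\cV_s\}$ projects to $\Theta_D$. By the second, this projection restricts to a homotopy equivalence on the blow-up of $\{\cU_s\}$. So $\Theta_D$ is a homotopy retract of $\cL$.
\end{proof}

\begin{lemma}\label{choice}
If $K$ has no factor of type $\ty A_1$, then $\tilde H_{\gamma(K)-1}(\Theta_D;\mathbb Q)\ne0$ for some admissible $D$.
\end{lemma}

\begin{proof}
The complex $\Theta_D$ is the join of the corresponding complexes for the factors of $K$, so we may assume that $K$ has one factor.

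Suppose first that $\theta$ is the identity on $K$, so that $\Gamma_K$ is the Coxeter graph. Given a nonempty subtree $T$, let $D$ be the set of vertices at odd distance from $T$. Then $D$ is admissible and $\Theta_D=\Ind(G)$, where $G$ is obtained from $\Gamma_K$ by deleting the edges of $T$. If $K$ is not degenerate, let $T$ be a single vertex. Otherwise choose $T$ to be one edge, or two adjacent edges for the graph $\ty E_6$, so that $G$ is as follows, where $\ty D_3=\Pi_3$:
\[
\begin{array}{c|ccccc}
\Gamma_K&\Pi_{3k+1}&\ty D_{3k+2}&\ty E_6&\ty E_7&\ty E_8\\ \hline
G&\Pi_2\sqcup\Pi_{3k-1}&\Pi_2\sqcup\ty D_{3k}&3\Pi_2&\Pi_2\sqcup\Pi_5&\Pi_2\sqcup\Pi_6
\end{array}
\]
In each case $\Ind(G)$ is homotopy equivalent to a $(\gamma(K)-1)$-sphere by Lemma~\ref{ind}(b).

Now suppose $\theta$ is not the identity. If the Coxeter graph is $\ty D_n$, write $a,b$ for the exchanged leaves and $p_1,\dots,p_{n-2}$ for the fixed path, starting at the branch vertex.

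If $K$ is not degenerate, there is a commuting set $D$ containing exactly one end of each edge of $\Gamma_K$. For a path with an even number of vertices, take alternate vertices. For $\ty D_n$, take $\{a,p_2,p_4,\dots\}$. For $\ty E_6$, take the fixed leaf, the inner vertex of one long arm, and the outer vertex of the other. For $\ty X_n\times\ty X_n$, properly $2$-color one component, and take one color class together with the image of the other under $\theta$. Then $D$ is admissible and $\Theta_D=\Ind(\Gamma_K)$, so Lemma~\ref{ind}(b) applies.

Two degenerate cases remain, both with $\gamma(K)=k+1$. For the graph $\ty A_{2k+1}$ with $k\ge1$, label the path $a_k,\dots,a_1,c,b_1,\dots,b_k$ and take $D=\{c,a_2,b_3,a_4,\dots\}$. The minimal non-faces of $\Theta_D$ are $\{a_1,b_1,c\}$ and $\{a_i,b_i\}$ for $i\ge2$, so $\Theta_D$ is a $k$-sphere. For the graph $\ty D_{3k}$, take $D=\{p_1,p_3,p_5,\dots\}$. The minimal non-faces are $\{a,b,p_1\}$ and the pairs $\{p_i,p_{i+1}\}$. The join of the boundaries of
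\[ \{a,b,p_1\},\ \{p_3,p_4\},\ \{p_6,p_7\},\ \dots,\ \{p_{3k-3},p_{3k-2}\} \]
is a $k$-sphere in $\Theta_D$. Its class is nonzero, since it contains the maximal face $\{a,p_1,p_4,\dots,p_{3k-2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
One direction is Theorem~\ref{filtered}. Conversely, suppose every $\cP^\sH_\cF(z)$ is $d$-connected. If $K\in\cK\setminus\cF$ has no factor of type $\ty A_1$, then $\gamma(K)-1>d$ by Lemmas~\ref{detect} and \ref{choice}. Thus $\cF\supseteq\cK^\sH_d$.
\end{proof}

\section{Word complexes and word graphs}\label{graphs}

Our posets treat each braid class as a point. We first check that this loses nothing. For $v\in W$, let $\Omega(v)$ be the set of sequences $(J_1,\dots,J_k)$ of nonempty subsets of $S$ generating finite subgroups, such that $v=w_{J_1}\cdots w_{J_k}$ with lengths adding. Set $\omega'\le\omega$ if $\omega'$ arises by replacing each term $J$ of $\omega$ with an element of $\Omega(w_J)$.

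Let $\cX$ be one of the three posets in Theorem~\ref{main}. Form $\tilde\cX$ from the pairs $(c,\omega)$, where $c\in\cX$ has second coordinate $v$ and $\omega\in\Omega(v)$. Set $(c',\omega')\le(c,\omega)$ if $c'\le c$ and $\omega'$ ends with an element of $\Omega(v)_{\le\omega}$. The minimal elements of $\tilde\cX$ are the individual words for $z$.

\begin{proposition}
The projection $\tilde\cX\to\cX$ is a homotopy equivalence. Hence Theorem~\ref{main} also holds for the posets $\tilde\cX$.
\end{proposition}

\begin{proof}
We use Babson's criterion, which follows from two applications of \cite[Thm.~A]{Quillen}. It says that a map of posets $f:X\to Y$ is a homotopy equivalence if each $f^{-1}(y)$ is contractible and $f^{-1}(y)\cap X_{\le x}$ is contractible whenever $y<f(x)$.

Each $\Omega(v)$ is contractible, by the following classical induction. For $v\ne1$, send a sequence to its last term, in the contractible poset of nonempty subsets of $\Des(v)$. The fiber over $J$ is $\Omega(vw_J)$. Its part below a sequence ending in $J'\supsetneq J$ is the product of $\Omega(w_{J'}w_J)$ and a poset with a greatest element.

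For $\tilde\cX\to\cX$, the fibers are the posets $\Omega(v)$. If $c'<c$ have second coordinates $uv$ and $v$, then the part of the fiber over $c'$ below $(c,\omega)$ is $\Omega(u)\times\Omega(v)_{\le\omega}$.
\end{proof}

We now spell out the case $d=1$. Fix one kind of word, and let $\cF_d$ be the corresponding family $\cK_d$, $\cK^+_d$, or $\cK^\sH_d$. Let $G(z)$ be the graph on the words for $z$ whose edges are the (primed) braid relations and the initial relations for members of $\cF_0$. It is connected by the case $d=0$.

\begin{corollary}\label{cycles}
The graph $G(z)$ becomes simply connected on attaching discs along:
\begin{enumerate}
\item[(i)] the squares formed by two relations acting on non-overlapping subwords;
\item[(ii)] the closed paths of (primed) braid relations acting within a consecutive subword whose letters generate a finite subgroup of rank three;
\item[(iii)] the closed paths in $G(w_K)$ for $K\in\cF_1$, followed by a fixed (primed) reduced word for an element of ${}^KW$.
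\end{enumerate}
\end{corollary}

\begin{proof}
Let $\hat G$ be the resulting complex, and let $\cX$ be the simply connected poset given by $\cF=\cF_1$. For $c\in\cX$ with coordinates $(K,v)$, let $G_c\subseteq G(z)$ be the Cartesian product of $G(w_K)$ and the reduced word graph of $v$, with any primes on the suffix prescribed by $c$. This graph is connected. Its cycles are trivial in $\hat G$ by (i)--(iii) and the theorem of Tits \cite[Thm.~2.17]{Ronan} recalled in the introduction.

If $c'<c$ has coordinates $(L,uv)$, then $G_{c'}\cap G_c$ contains the connected product $G_{c',c}$ of $G(w_L)$ and the reduced word graphs of $u$ and $v$. For a chain $c''<c'<c$, the three such products share a vertex. Given a covering space of $\hat G$, its sets of sections over the $G_c$ therefore form a local system on $\cX$. This system is trivial, so we may choose compatible sections. Every edge of $G(z)$ lies in some $G_c$. If $c$ is not minimal, then every vertex of $G_c$ lies in $G_{c_0,c}$, where $c_0$ is its braid class. So the sections glue. Thus every covering of $\hat G$ has a section, and $\hat G$ is simply connected.
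\end{proof}

The types with $\gamma(K)=2$ are the products of two types with $\gamma=1$, the nondegenerate types
\[ \ty A_4,\ \tw A_5,\ \tw A_6,\ \ty{BC}_5,\ \ty{BC}_6,\ \tw D_4,\ \ty D_5,\ \ty D_6,\ \tw D_7,\ \tw F_4,\ {}^2(\ty I_2(m)\times\ty I_2(m)), \]
and the degenerate types $\ty A_3$, $\tw A_4$, $\ty{BC}_4$, $\tw D_5$, $\ty F_4$, and $\ty H_4$.

Our methods also sharpen the explicit list in \cite[Thm.~5.6]{M}, which has three primed initial relations for each exceptional type.

\begin{corollary}
For each $K\in\cK$ of type $\tw A_3$, $\ty{BC}_3$, $\ty D_4$, or $\ty H_3$, the least number of primed initial relations for $K$ needed to connect all the sets $\iR^+(z)$, given the primed braid relations and the primed initial relations for the other members of $\cK_0^+$, is two.
\end{corollary}

\begin{proof}
Here $\Gamma_K$ is a star with a center $c$ and at least two leaves, and every vertex is doubled. So $\Ind(\Gamma^+(w_K))$ has three components. Apply Proposition~\ref{nerve} and (T2) with $\cF=\cK_0^+\setminus\{K\}$, noting that removing $K$ does not affect $\cP^+_\cF(y)$ when $\rho(y)<\rho(w_K)$. We find that the other relations divide $\iR^+(w_K)$ into three classes: the words ending in $c$, those ending in $c'$, and the rest. Two relations are necessary and sufficient to join these classes, and they then imply all primed initial relations for $K$.
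\end{proof}

\section{Relations in type A}\label{typeA}

Let $W$ be a finite or affine symmetric group with $*=\mathrm{id}$. Each $K\in\cK$ has type $\ty A_{n_1}\times\cdots\times\ty A_{n_r}$, and Theorem~\ref{main} takes the following form.

\begin{corollary}
The types required for $d$-connectivity are those with $\sum_i\lceil n_i/2\rceil\le d+1$. Here the $n_i$ are arbitrary for primed involution words, at least two for reduced involution Hecke words, and even for involution words.
\end{corollary}

So the cycles in Corollary~\ref{cycles}(iii) have types $\ty A_2$, $\ty A_2\times\ty A_2$, and $\ty A_4$ for involution words. Hecke words also need $\ty A_3$, and primed words further need $\ty A_1$, $\ty A_1\times\ty A_1$, and $\ty A_1\times\ty A_2$.

In $S_n$, the inverses of the elements $w$ with $1\bullet w=z$ form a class under the \emph{Chinese relations} $cba\sim cab\sim bca$ for $a<b<c$ \cite[Thm.~6.4]{HMP}. These are the initial relations of type $\ty A_2$. Hage and Malbos \cite{HM} describe the relations among relations in the Chinese monoid by rewriting methods, so their work is related to the case $d=1$ of Theorem~\ref{main}(c) for $S_n$.

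\begin{example}
Let $z=4321\in S_4$, and let $\cF$ consist of $\varnothing$ and the two subsets of type $\ty A_2$. The Chinese class of $z$ has seven elements, and the maximal elements of $\cP^\sH_\cF(z)$ correspond to the triples
\[ \{4321,4231,3421\},\quad\{4321,4312,4231\},\quad\{3421,3412,3241\},\quad\{4312,4132,3412\}. \]
So $\cP^\sH_\cF(z)$ is a connected graph with $11$ vertices and $12$ edges, and is not simply connected. Its subposet $\cP_\cF(z)$ is a path through $3241$, $3412$, and $4132$. This illustrates why type $\ty A_3$ belongs to $\cK_1^\sH$ but not to $\cK_1$.
\end{example}

\end{document}
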